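\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Dimension of posets excluding a standard example]
{A short proof of the dimension bound\\ for posets excluding a standard example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodor, Micek, and Trotter proved that $n$-element posets excluding the standard example $S_d$ have dimension $\Oh_d(n^{\alpha})$ for some $\alpha<1$ depending on $d$.
We give a short, self-contained proof with the same exponent and an absolute constant.
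In particular, it gives $\Oh(n^{2/3}\log n)$ for $d=3$.
As a supplement, a separate argument improves the exponent for $d\ge10$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a poset $P$, a notion due to Dushnik and Miller~\cite{DM41}, is the smallest $q\ge1$ for which $P$ embeds in $\mathbb{R}^q$ ordered coordinatewise.
The \emph{standard example} $S_d$ is the poset on $a_1,\dots,a_d,b_1,\dots,b_d$ whose only strict relations are $a_i<b_j$ for $i\ne j$.
A poset is \emph{$S_d$-free} if none of its induced subposets is isomorphic to $S_d$.

A copy of $S_d$ forces dimension at least $d$, but excluding it does not keep dimension bounded.
Let $f(d,n)$ be the largest dimension of an $S_d$-free poset with $n$ elements.
For fixed $d\ge3$, Bir\'o, Hamburger, and P\'or~\cite{BHP15} used Ramsey's theorem to show that $f(d,n)=o(n)$.
Bir\'o et al.~\cite{BHKPTW20} gave polynomial lower bounds whose exponents tend to $1$ as $d$ grows.
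Recently, Hodor, Micek, and Trotter~\cite{HMT26} proved that $f(d,n)=\Oh_d(n^\alpha)$ for some $\alpha<1$.
Their proof, which they attribute to ChatGPT-6 Astra, gives $f(d,n)\le 8ed\,n^{\alpha_d}\ln n+2$, where
\[
\alpha_d=1-\frac{1}{2^{d-1}-1}.
\]
The purpose of this note is a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
For all integers $d\ge3$ and $n\ge2$, we have $f(d,n)\le\lceil 64\,n^{\alpha_d}\ln n\rceil$.
In particular, $f(d,n)=\Oh_d(n^\alpha)$ for every $\alpha\in(\alpha_d,1)$.
\end{theorem}

We keep the plan of~\cite{HMT26}: cut the ground set into blocks, handle some pairs by random marking, and handle the others by induction on $d$ inside a block.
Marking also appears in~\cite{BHP15}, and bounding dimension by sampling orders goes back to F\"uredi and Kahn~\cite{FK86}.

What is new is the choice of blocks.
In~\cite{HMT26}, each block is cut out by a single downset, and another downset may contain almost all of it.
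Dealing with this takes a second structural lemma on $S_d$-free posets, a classification of the downsets, an exceptional subset in each block, and a case analysis.
We cut out each block by \emph{intersecting} downsets for as long as the result stays large.
Every downset then contains the block or has few elements in it, and all those steps disappear.
We also work directly with the family of downsets, so no auxiliary poset or variant of dimension is needed.

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:upper}.
Section~\ref{sec:large} is a supplement, in which a different argument gives a better exponent for $d\ge10$.

\begin{theorem}\label{thm:large}
For every integer $d\ge3$, we have $f(d,n)=\Oh_d\bigl(n^{1-1/(4d^2)}\log n\bigr)$.
\end{theorem}

For $d\ge4$, the lower bound in~\cite{HMT26} shows that $1/(4d^2)$ cannot be replaced by anything larger than $1/(d-2)$.

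\section{Preliminaries}

Posets and ground sets are finite and nonempty, and $[d]=\{1,\dots,d\}$.
An intersection of no subsets of a ground set $A$ equals $A$.

Let $\calF$ be a family of subsets of $A$.
We call $\calF$ \emph{$S_d$-free} if there are no $a_1,\dots,a_d\in A$ and $F_1,\dots,F_d\in\calF$ such that $a_i\in F_j$ exactly when $i\ne j$.
A \emph{pair of $\calF$} is a pair $(a,F)$ with $F\in\calF$ and $a\in A\setminus F$.
A linear order on $A$ \emph{separates} $(a,F)$ if every element of $F$ precedes $a$.

\section{The upper bound}\label{sec:upper}

\subsection{Reducing to set families: the downsets of a poset}

For an element $b$ of a poset $P$, let $D[b]=\{x\in P:x\le b\}$, and let $\calD_P=\{D[b]:b\in P\}$.
The following lemma plays the role of Kimble's split~\cite{Kim73}; compare~\cite{BHP15}.

\begin{lemma}\label{lem:down}
Let $P$ be a poset.
\begin{enumerate}
\item If $d\ge3$ and $P$ is $S_d$-free, then $\calD_P$ is $S_d$-free.
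\item If $q\ge1$ and every pair of $\calD_P$ is separated by one of the linear orders $L_1,\dots,L_q$, then $\dim(P)\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a_i\le b_j$ exactly when $i\ne j$, for $i,j\in[d]$.
For $i\ne j$, the relation $a_i\le a_j$ would give $a_i\le b_i$, and $b_i\le b_j$ would give $a_j\le b_j$.
For any $i$ and $j$, the relation $b_i\le a_j$ would give $a_\ell\le b_\ell$ for $\ell\in[d]\setminus\{i,j\}$.
So these $2d$ elements are distinct and induce $S_d$.

(ii) Let $\phi_j(b)$ be the last position in $L_j$ occupied by an element of $D[b]$.
If $a\le b$, then $\phi_j(a)\le\phi_j(b)$ for all $j$.
Otherwise, some $L_j$ separates $(a,D[b])$, and then $\phi_j(a)>\phi_j(b)$.
Thus $(\phi_1,\dots,\phi_q)$ embeds $P$ in $\mathbb{R}^q$.
\end{proof}

\subsection{Partitioning the ground set}

The next lemma applies to an arbitrary family.

\begin{lemma}\label{lem:blocks}
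Let $\calF$ be a family of subsets of $A$, and let $t>0$.
There is a partition of $A$ into nonempty blocks $X_1,\dots,X_m$ such that, for every $i\in[m]$,
\begin{enumerate}
\item every $F\in\calF$ satisfies $X_i\subseteq F$ or $|F\cap X_i|<t$;
\item if $i<m$, then $|X_i|\ge t$;
\item for every $u$ in a later block, some member of $\calF$ contains $X_i$ but not $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X_1,\dots,X_{i-1}$ are chosen and the set $R$ of remaining elements is nonempty.
Start with $X=R$.
While some $F\in\calF$ satisfies $t\le|F\cap X|<|X|$, replace $X$ by $F\cap X$.
Let $X_i$ be the final set.
The stopping rule gives (i).
If $X_i\ne R$, then a replacement took place, which gives (ii).
Each $u\in R\setminus X_i$ was discarded by a member containing $X_i$, which gives (iii).
\end{proof}

\subsection{Constructing a random order}

Note that $\alpha_2=0$ and $\alpha_d(3-\alpha_{d-1})=2$ for $d\ge3$.

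\begin{lemma}\label{lem:random}
Let $d\ge2$, and let $\calF$ be an $S_d$-free family of subsets of an $n$-element set $A$.
There is a random linear order on $A$ that separates each pair of $\calF$ with probability at least $1/(32n^{\alpha_d})$.
\end{lemma}

\begin{proof}
We use induction on $d$.
If $d=2$, then $\calF$ is a chain under inclusion, and an order in which all members are initial segments separates every pair.

Let $d\ge3$, and put $\alpha=\alpha_d$, $\beta=\alpha_{d-1}$, and $t=2n^\alpha$.
Take $X_1,\dots,X_m$ from Lemma~\ref{lem:blocks}.
If $u$ lies in a block later than $X_i$, then the family
\[
\calF_{i,u}=\{F\cap X_i: u\in F\in\calF\}
\]
of subsets of $X_i$ is $S_{d-1}$-free.
Indeed, by (iii), some $F_d\in\calF$ contains $X_i$ but not $u$.
Adding $F_d$ and $a_d=u$ would turn a copy of $S_{d-1}$ in $\calF_{i,u}$ into a copy of $S_d$ in $\calF$.

Toss a fair coin to choose between two random orders.
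\begin{itemize}
\item[$L'$:] Mark each element independently with probability $1/(4t)$.
List the unmarked elements first, and then the marked elements of $X_1,\dots,X_m$, block by block.
\item[$L''$:] Pick $x,u\in A$ uniformly and independently, and let $X_i$ be the block of $x$.
If $u$ lies in a later block, list $A\setminus X_i$ first, and then $X_i$ in the random order given by induction for $\calF_{i,u}$.
Otherwise, use any order.
\end{itemize}
Fix a pair $(a,F)$ of $\calF$, say with $a\in X_i$, and let $Z=F\cap(X_{i+1}\cup\dots\cup X_m)$.
It suffices to show that one of $L'$ and $L''$ separates $(a,F)$ with probability at least $1/(16n^\alpha)$.

Suppose that $|Z|<t$.
Since $a\notin F$, property (i) gives $|F\cap X_i|<t$.
The order $L'$ separates $(a,F)$ whenever $a$ is marked and none of the fewer than $2t$ elements of $(F\cap X_i)\cup Z$ is marked.
This has probability at least
\[
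\frac1{4t}\Bigl(1-\frac{2t}{4t}\Bigr)=\frac1{16n^\alpha}.
\]

Suppose that $|Z|\ge t$.
Then $i<m$, so $|X_i|\ge t$ by (ii).
The order $L''$ separates $(a,F)$ whenever $x\in X_i$, $u\in Z$, and the order on $X_i$ separates the pair $(a,F\cap X_i)$ of $\calF_{i,u}$.
Since $\beta<1$ and $\alpha(2-\beta)=2-\alpha$, this has probability at least
\[
\frac{|X_i|}{n}\cdot\frac tn\cdot\frac1{32|X_i|^\beta}
\ge\frac{t^{2-\beta}}{32n^2}
=\frac{2^{2-\beta}}{32n^\alpha}
\ge\frac1{16n^\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be an $S_d$-free poset with $n$ elements.
By Lemma~\ref{lem:down}(i), we may apply Lemma~\ref{lem:random} to $\calD_P$.
Take $q=\lceil64n^{\alpha_d}\ln n\rceil$ independent copies of the random order.
A given pair is separated by none of them with probability at most $\exp(-q/(32n^{\alpha_d}))\le n^{-2}$.
There are fewer than $n^2$ pairs, so in some outcome all of them are separated.
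Lemma~\ref{lem:down}(ii) gives $\dim(P)\le q$.
\end{proof}

\section{A better exponent for large \texorpdfstring{$d$}{d}}\label{sec:large}

We now prove Theorem~\ref{thm:large}, using only Lemma~\ref{lem:down} from the previous section.
Fix $d\ge3$ and an $S_d$-free family $\calF$ of subsets of a set $A$ with $n\ge2$ elements.
Put
\[
k=d-1,\quad h=2k,\quad g=\bigl\lceil n^{1/(4k^3+3k)}\bigr\rceil,\quad N=g^h.
\]
We arrange $N$ elements of $A$ at the leaves of a tree so that many pairs involving them are separated by far fewer than $N$ orders.

\subsection{Ordering the leaves of a tree}

The \emph{closure} $\cl{X}$ of $X\subseteq A$ is the intersection of all members of $\calF$ containing $X$.
The next lemma is the standard fact that the lattice of closed sets has breadth at most $k$.
Its first part is also used in~\cite{HMT26}.

\begin{lemma}\label{lem:breadth}
\leavevmode
\begin{enumerate}
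\item Every finite sequence of members of $\calF$ has a subsequence of at most $k$ terms with the same intersection.
\item Every finite sequence of subsets of $A$ has a subsequence of at most $k$ terms whose union has the same closure as the union of all terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a shortest subsequence with the required intersection or closure.
In (i), call it $F_1,\dots,F_\ell$.
For each $i$, some element $a_i$ lies in every term except $F_i$.
In (ii), call it $Y_1,\dots,Y_\ell$.
For each $i$, some $F_i\in\calF$ contains every term except $Y_i$, and so misses some $a_i\in Y_i$.
In both cases $a_i\in F_j$ exactly when $i\ne j$, so $\ell\le k$.
\end{proof}

Consider the complete $g$-ary tree of depth $h$, with the children of each node numbered $1,\dots,g$.
A \emph{labelling} assigns an element $a_w\in A$ to each leaf $w$.
Let $Y_v$ be the set of labels in the subtree of a node $v$.
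The \emph{side nodes} of a leaf $w$ are the nodes off the path from the root to $w$ whose parents are on that path.
A member $F$ of $\calF$ is \emph{clean at $w$} if $a_w\notin F$, no other leaf has label $a_w$, and every side node $v$ of $w$ satisfies $Y_v\subseteq F$ or $Y_v\cap F=\emptyset$.

\begin{lemma}\label{lem:tree}
For every labelling, there are at most $(gh+1)^k$ linear orders on $A$ that together separate all pairs $(a_w,F)$ with $F$ clean at $w$.
\end{lemma}

\begin{proof}
The \emph{position} of a non-root node consists of its depth and its number, so there are $gh$ positions.
We define one order for each set $U$ of at most $k$ positions.
For a non-leaf node $p$, let $Z_p$ be the union of the sets $Y_v$ such that $v$ has its position in $U$ and the parent of $v$ is $p$ or an ancestor of $p$.
Sort the children $c$ of $p$ by increasing $|\cl{Z_p\cup Y_c}|$, breaking ties arbitrarily.
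This orders the leaves from left to right.
List first the elements of $A$ that are not labels, and then the labels in order of first occurrence.

Let $F$ be clean at $w$.
Apply Lemma~\ref{lem:breadth}(ii) to the sets $Y_v$, where $v$ ranges over the side nodes of $w$ with $Y_v\subseteq F$.
This selects a set $V$ of at most $k$ such nodes.
Let $U$ be the set of their positions.

Consider any side node $v$ of $w$ with $Y_v\subseteq F$.
Let $p$ be its parent, and let $c$ be the child of $p$ on the path to $w$.
Then $Z_p$ is the union of the sets $Y_{v'}$ with $v'\in V$ no deeper than $v$, and all other nodes of $V$ lie below $c$.
Hence $Z_p\cup Y_v\subseteq F$ and, by the choice of $V$, also $Y_v\subseteq\cl{Z_p\cup Y_c}$.
It follows that
\[
\cl{Z_p\cup Y_v}\subsetneq\cl{Z_p\cup Y_c},
\]
since $a_w$ belongs to the second set but not to the first.
So $v$ precedes $c$.
Every label in $F$ occurs in the subtree of such a node $v$, and therefore precedes $a_w$.
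\end{proof}

\subsection{Finding a good labelling}

Put $s=8kN$, $r=(s+1)^k$, and
\[
K=\max\bigl\{8Nr^h,\ 16n(gh+1)^k/N\bigr\}.
\]
The symmetry argument in the next proof is that of the sampling lemma of G\"artner and Welzl~\cite{GW01}.
Nearly homogeneous partitions of a similar kind are used by Fox, Pach, and Suk~\cite{FPS19}.

\begin{lemma}\label{lem:fraction}
For every nonempty set $I$ of pairs of $\calF$, some linear order separates at least $|I|/K$ pairs in $I$.
\end{lemma}

\begin{proof}
Let $I(a)$ be the set of pairs in $I$ with first coordinate $a$.
We may assume that $|I(a)|<|I|/(8Nr^h)$ for all $a$, since putting $a$ last separates all of $I(a)$.

We assign a random set $I_v\subseteq I$ to each node $v$, starting with $I$ at the root.
Given $I_p$ for a non-leaf node $p$, draw $s$ pairs from $I_p$ uniformly and independently.
For $x\in A$, let $C_p(x)$ be the intersection of those drawn members of $\calF$ that contain $x$.
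Split the pairs $(a,F)\in I_p$ into classes according to $C_p(a)$.
By Lemma~\ref{lem:breadth}(i), there are at most $r$ classes.
Independently for each child $c$ of $p$, let $I_c$ be the class of a uniformly random pair in $I_p$.
Finally, at each leaf $w$, draw $(a_w,F_w)$ uniformly from $I_w$.

Each class is chosen with probability proportional to its size, which has two consequences.
First, given $I_p$ and the draws at $p$, the pair at any leaf below $p$ is uniform in $I_p$.
Second, $\mathbb{E}(1/|I_c|)\le r\,\mathbb{E}(1/|I_p|)$ for each child $c$ of $p$, so $\mathbb{E}(1/|I_v|)\le r^h/|I|$ for every node $v$.

Fix a leaf $w$.
Let $w'$ be another leaf, and let $p$ be their last common ancestor.
Given $I_p$, the $s$ pairs drawn at $p$ and the pairs at $w$ and $w'$ are independent and uniform in $I_p$.
Thus
\[
\mathbb{P}(a_{w'}=a_w)\le\max_a|I(a)|\cdot\mathbb{E}(1/|I_p|)\le\frac1{8N}.
\]
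Next, among $F_w$ and the $s$ members drawn at $p$, intersect those that contain $a_{w'}$.
By Lemma~\ref{lem:breadth}(i), at most $k$ of these $s+1$ terms change the intersection when omitted individually.
By symmetry,
\[
\mathbb{P}\bigl(a_{w'}\in F_w\text{ and }C_p(a_{w'})\not\subseteq F_w\bigr)\le\frac{k}{s+1}\le\frac1{8N}.
\]
If neither event occurs for any $w'$, then $F_w$ is clean at $w$.
Indeed, if $w'$ lies in the subtree of a side node $v$ with parent $p$, and $a_{w'}\in F_w$, then every $y\in Y_v$ satisfies $y\in C_p(y)=C_p(a_{w'})\subseteq F_w$.
Also, $|I(a_w)|<|I|/(8n)$ has probability at most $1/8$, because $(a_w,F_w)$ is uniform in $I$.
So, with probability at least $1/2$, the set $F_w$ is clean at $w$ and $|I(a_w)|\ge|I|/(8n)$.

Every $I_v$ is a union of sets $I(a)$, so given all the labels, $(a_w,F_w)$ is uniform in $I(a_w)$.
Hence the expected number of pairs $(a_w,F)\in I$ with $F$ clean at $w$ is at least $|I|/(16n)$.
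By the definition of clean, no pair is counted at two leaves.
Some labelling therefore has at least $N|I|/(16n)$ such pairs in total, and one of the orders in Lemma~\ref{lem:tree} separates at least $|I|/K$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $P$ be an $S_d$-free poset with $n\ge2$ elements, and let $\calF=\calD_P$, which is $S_d$-free by Lemma~\ref{lem:down}(i).
Apply Lemma~\ref{lem:fraction} repeatedly to the pairs not yet separated.
There are fewer than $n^2$ pairs, so none remains after $\lceil2K\ln n\rceil$ steps.
By Lemma~\ref{lem:down}(ii), we have $\dim(P)\le\lceil2K\ln n\rceil$.
Both terms in the definition of $K$ are $\Oh_d(g^{4k^3+2k})$, so $K=\Oh_d(n^{1-1/(4k^2+3)})$.
As $4k^2+3\le4d^2$, the theorem follows.
\end{proof}

\section*{AI statement}
This note was written by an AI model.
Ideas taken from earlier work are credited in the text.

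\end{document}
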